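\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ehk}{\mathrm{e}_{\mathrm{HK}}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\vol}{vol}
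\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Frac}{Frac}
\numberwithin{equation}{section}

\begin{document}

\title[The Brunn--Minkowski inequality for $p$-families]{On equality and stability in the Brunn--Minkowski inequality for $p$-families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the case of equality in the Brunn--Minkowski inequality of Hern\'andez and Jeffries for $p$-families of ideals, in every Noetherian local ring of characteristic $p$ and dimension at least two. For families of positive volume, equality holds exactly when both agree asymptotically with rescalings of a single multiplicative filtration. We also prove a stability theorem with optimal exponents, whose constants depend on neither the ring nor $p$. As applications, the Minkowski inequality for Hilbert--Kunz multiplicities is always strict, and in a regular local ring containing a field, near equality in the Minkowski inequality for colengths forces near equality in Lech's inequality.
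\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Unless we say otherwise, $(R,\fm)$ is a Noetherian local ring of prime characteristic $p$ and dimension $n\ge 2$, and $q$ runs over the powers $1,p,p^2,\ldots$ of $p$.

Hilbert--Samuel multiplicities of $\fm$-primary ideals satisfy the Minkowski inequality $\e(IJ)^{1/n}\le \e(I)^{1/n}+\e(J)^{1/n}$. In a formally equidimensional ring, equality means that some power of $I$ and some power of $J$ have the same integral closure. These results are due to Teissier, Rees--Sharp and Katz \cite{Tei77,Tei78,RS78,Kat88}. The inequality was extended to graded sequences of ideals in \cite{Mus02,KK14,CSS19}. Its equality case was found by Cutkosky \cite{Cut21} for bounded filtrations, and by Blum, Liu and Qi \cite{BLQ24} for all filtrations of positive multiplicity on an analytically irreducible domain.

The sequences of ideals that define Hilbert--Kunz multiplicity and $F$-signature are not multiplicative. To treat them, Hern\'andez and Jeffries \cite{HJ18} introduced \emph{$p$-families}. In this paper, these are sequences $I_\bullet=(I_q)$ of $\fm$-primary ideals with $I_q^{[p]}\subset I_{pq}$. They proved that the volumes of $p$-families on an excellent local domain satisfy
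\begin{equation}\label{eqn:BM}
\vol(I_\bullet J_\bullet)^{1/n}\le \vol(I_\bullet)^{1/n}+\vol(J_\bullet)^{1/n}.
\end{equation}
To our knowledge, the case of equality in \eqref{eqn:BM} has not been determined. We determine it here, and we estimate how far a pair of families can be from an extremal pair in terms of the deficit. The main point, which has no counterpart for filtrations, is that equality forces each of the two families to be asymptotically multiplicative.

\subsection{The case of equality}

We define the \emph{volume} and the \emph{multiplicity} of a $p$-family by
\[
\vol(I_\bullet)\coloneqq\lim_{q\to\infty}\frac{\ehk(I_q)}{q^n},\qquad
\e(I_\bullet)\coloneqq\lim_{q\to\infty}\frac{\e(I_q)}{q^n},
\]
where $\ehk$ is the Hilbert--Kunz multiplicity. Both sequences are non-increasing, so the definition makes sense for every $R$. If the nilradical of $\widehat R$ has dimension less than $n$, then $\vol(I_\bullet)$ equals the volume $\lim\ell(R/I_q)/q^n$ of \cite{HJ18}. This is the volume formula of Das \cite{Das23}; see also Lemma \ref{lem:colength}.

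Sums, products and intersections of $p$-families are taken term by term. We compare two families by the quantity
\begin{equation}\label{eqn:d1}
d_1(I_\bullet,J_\bullet)\coloneqq 2\vol(I_\bullet\cap J_\bullet)-\vol(I_\bullet)-\vol(J_\bullet).
\end{equation}
Up to a factor $n!$, this is the formula for the Darvas metric on filtrations defined by Qi \cite{Qi24}. Under the above condition on $\widehat R$, its vanishing means that $(I_q+J_q)/(I_q\cap J_q)$ has length $o(q^n)$.

A \emph{filtration} is a decreasing family $\fa_\bullet=(\fa_\lambda)_{\lambda\in\bR_{>0}}$ of $\fm$-primary ideals with $\fa_\lambda\fa_\mu\subset\fa_{\lambda+\mu}$. For each $c>0$ it yields a $p$-family $\fa_{c\bullet}\coloneqq(\fa_{cq})_q$. When $c=1$ we denote this $p$-family by $\fa_\bullet$ as well.

\begin{theorem}\label{thm:equality}
Let $(R,\fm)$ be a Noetherian local ring of characteristic $p$ and dimension $n\ge2$. Then \eqref{eqn:BM} holds for all $p$-families. If $I_\bullet$ and $J_\bullet$ have positive volume, the following are equivalent:
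\begin{enumerate}
\item equality holds in \eqref{eqn:BM};
\item there are a filtration $\fa_\bullet$ and real numbers $r,s>0$ such that
\[
d_1(I_\bullet,\fa_{r\bullet})=d_1(J_\bullet,\fa_{s\bullet})=0.
\]
\end{enumerate}
\end{theorem}

On an analytically irreducible domain, the criterion can be phrased with valuations. For a valuation $v$ centered at $\fm$, put $v(I_\bullet)\coloneqq\inf_q v(I_q)/q$.

\begin{corollary}\label{cor:valuative}
Suppose in addition that $\widehat R$ is a domain. Two $p$-families of positive volume give equality in \eqref{eqn:BM} if and only if
\begin{enumerate}
\item $n!\vol(I_\bullet)=\e(I_\bullet)$ and $n!\vol(J_\bullet)=\e(J_\bullet)$, and
\item there is $c>0$ with $v(J_\bullet)=c\,v(I_\bullet)$ for every divisorial valuation $v$ centered at $\fm$.
\end{enumerate}
\end{corollary}

\subsection{Stability}

For two $p$-families of positive volume, set
\begin{equation}\label{eqn:deficit}
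a\coloneqq\vol(I_\bullet)^{1/n},\qquad b\coloneqq\vol(J_\bullet)^{1/n},\qquad t\coloneqq\frac{a}{a+b},\qquad
\delta\coloneqq 1-\frac{\vol(I_\bullet J_\bullet)}{(a+b)^n}.
\end{equation}
The filtration \emph{generated} by $I_\bullet$ is the smallest filtration with $I_q\subset\fa_q$ for all $q$. Explicitly,
\begin{equation}\label{eqn:generated}
\fa_\lambda=\sum_{q_1+\cdots+q_k\ge\lambda}I_{q_1}\cdots I_{q_k}.
\end{equation}

\begin{theorem}\label{thm:stability}
For $n\ge2$ and $t\in(0,1)$ there is a constant $C=C(n,t)$ with the following property. Let $I_\bullet,J_\bullet$ be $p$-families as in \eqref{eqn:deficit}, on any $n$-dimensional Noetherian local ring of any prime characteristic. Let $\fa_\bullet$ be the filtration generated by $I_\bullet$, and let $c=b/a$. Then
\begin{enumerate}
\item $d_1(I_\bullet,\fa_\bullet)=\vol(I_\bullet)-\e(I_\bullet)/n!\le C\delta\vol(I_\bullet)$, and
\item $d_1(J_\bullet,\fa_{c\bullet})\le C\sqrt{\delta}\,\vol(J_\bullet)$.
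\end{enumerate}
\end{theorem}

Neither power of $\delta$ can be improved; see Section \ref{ssec:examples}. For $\delta>0$ the proof uses the linear stability theorem for the Euclidean Brunn--Minkowski inequality from the preprint \cite{FHT23} of Figalli, van Hintum and Tiba, which we state as Theorem \ref{thm:FHT}. Theorem \ref{thm:equality} and Corollary \ref{cor:valuative} need only the classical description of equality in that inequality.

\subsection{Hilbert--Kunz multiplicities and colengths}

Taking families of Frobenius powers, we obtain statements about a single pair of ideals.

\begin{corollary}\label{cor:HK}
For all $\fm$-primary ideals $I,J\subset R$ we have
\[
\ehk(IJ)^{1/n}<\ehk(I)^{1/n}+\ehk(J)^{1/n}.
\]
Moreover, if $t$ and $\delta$ are defined by \eqref{eqn:deficit} with $\ehk$ in place of $\vol$, then
\[
\e(I)\ge (1-C(n,t)\delta)\,n!\,\ehk(I).
\]
\end{corollary}

Since the constant is independent of $p$, the estimate passes to characteristic zero. Recall Lech's inequality $\e(I)\le n!\,\ell(R/I)$ for regular local rings \cite{Lec60}.

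\begin{corollary}\label{cor:regular}
Let $(R,\fm)$ be a regular local ring of dimension $n\ge2$ containing a field of any characteristic, and let $I,J$ be $\fm$-primary ideals. Define $t$ and $\delta$ by \eqref{eqn:deficit} with colength in place of $\vol$. Then
\[
\e(I)\ge(1-C(n,t)\delta)\,n!\,\ell(R/I)\qquad\text{and}\qquad \ell(\overline I/I)\le C(n,t)\,\delta\,\ell(R/I).
\]
\end{corollary}

\subsection{Bodies adapted to an ideal}

The proof of \eqref{eqn:BM} in \cite{HJ18} fixes a valuation and attaches to each $p$-family a subset of a cone. Equality then says that two such subsets are convex and homothetic. This does not by itself control $\e(I_\bullet)$, because leading terms can cancel in powers of $I_q$. The convex hull of the set may therefore be smaller than the Newton--Okounkov body of the generated filtration.

We avoid this problem by letting the construction depend on the family. We expand functions along a curve cut out by generic elements of a given ideal, and we add up the contributions of all branches of that curve. Let $\be_1,\ldots,\be_n$ be the standard basis of $\bR^n$. Upper sets and their covolumes are defined in Section \ref{ssec:upper}.

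\begin{proposition}[= Proposition \ref{prop:body}]
Fix an $\fm$-primary ideal $\fc$. One can assign to every $p$-family $I_\bullet$ an upper set $A(I_\bullet)\subset\bR^n_{\ge0}$ so that
\begin{enumerate}
\item $\covol A(I_\bullet)=\vol(I_\bullet)$,
\item $A(I_\bullet)+A(J_\bullet)\subset A(I_\bullet J_\bullet)$, and
\item if $\fc\subset I_q$, then $A(I_\bullet)$ contains $\be_1/q,\ldots,\be_{n-1}/q$ and $\e(\fc)\be_n/q$.
\end{enumerate}
\end{proposition}

With $\fc=I_q$, property (3) shows that convexity of $A(I_\bullet)$ implies $\vol(I_\bullet)\le\e(I_q)/(n!\,q^n)$. The idea that a flag of complete intersections produces a simplex is familiar for Okounkov bodies of ample line bundles \cite{AKL14}.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} collects the algebraic and Euclidean facts that we use. The sets $A(I_\bullet)$ are built in Section \ref{sec:body}. Section \ref{sec:lattice} treats sums, intersections and filtrations. The results above are proved in Section \ref{sec:proof}, and Section \ref{sec:discussion} contains examples and questions.

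\medskip
\noindent\textbf{Notation.}
Length is denoted by $\ell$, and the integral closure of an ideal $I$ by $\overline I$. We write $|X|$ for the Lebesgue measure of $X\subset\bR^n$ and $\conv X$ for its convex hull. For a multi-index $\alpha$, the sum of its entries is $|\alpha|$.

\section{Preliminaries}\label{sec:prelim}

\subsection{$p$-families}

Recall that $\ehk(I)=\lim\ell(R/I^{[q]})/q^n$; see \cite{Mon83} and the survey \cite{Hun13}. Both $\ehk$ and $\e$ are multiplied by $p^n$ when $I$ is replaced by $I^{[p]}$. This gives the monotonicity used to define $\vol(I_\bullet)$ and $\e(I_\bullet)$. It also shows that the family $(I^{[q]})_q$ has volume $\ehk(I)$ and multiplicity $\e(I)$. The inclusion $I^{[q]}\subset I^q$ gives $\ehk(I)\ge\e(I)/n!$, and hence
\begin{equation}\label{eqn:lower}
\vol(I_\bullet)\ge\e(I_\bullet)/n!.
\end{equation}

Every $p$-family admits an integer $h$ with
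\begin{equation}\label{eqn:linear}
\fm^{hq}\subset I_q\quad\text{for all }q.
\end{equation}
Indeed, if $\fm^k\subset I_1$ and $\fm^k$ has $s$ generators, then $\fm^{ksq}\subset(\fm^k)^{[q]}\subset I_q$.

Let $\fp_1,\ldots,\fp_l$ be the primes of $\widehat R$ with $\dim\widehat R/\fp_i=n$. We call the complete domains $R_i\coloneqq\widehat R/\fp_i$ the \emph{components} of $R$, and put $m_i\coloneqq\ell(\widehat R_{\fp_i})$. The additivity formulas for $\ehk$ and $\e$ give
\begin{equation}\label{eqn:additive}
\vol(I_\bullet)=\sum_i m_i\vol(I_\bullet R_i),\qquad \e(I)=\sum_i m_i\,\e(IR_i).
\end{equation}

\subsection{Parameter ideals}

An excellent local domain is formally equidimensional and analytically unramified. The following three classical results therefore apply to it.

\begin{theorem}\label{thm:classical}
Let $S$ be an excellent local domain with a system of parameters $x_1,\ldots,x_n$, and let $\fq=(x_1,\ldots,x_{n-1})$.
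\begin{enumerate}
\item \textup{(Ratliff; \cite[Theorem 5.4.1]{HS06})} For $k\ge1$, every associated prime of $\overline{\fq^k}$ is minimal over $\fq$.
\item \textup{(Rees; \cite[Theorem 9.1.2]{HS06})} There is $k_0$ with $\overline{\fq^{k+k_0}}\subset\fq^k$ for all $k$.
\item \textup{(Lech \cite{Lec57})} We have $\e(x_1,\ldots,x_n)=\sum_\fP\e(\fq S_\fP)\,\ell(S/(\fP,x_n))$, where $\fP$ runs over the minimal primes of $\fq$.
\end{enumerate}
\end{theorem}

\subsection{Upper sets}\label{ssec:upper}

For compact sets $X,Y\subset\bR^n$ with $|X|=|Y|>0$ and $t\in(0,1)$, the Brunn--Minkowski inequality says that $|tX+(1-t)Y|\ge|X|$.

\begin{theorem}[\cite{FHT23}]\label{thm:FHT}
For $n\ge2$ and $t\in(0,1)$ there are $C_0,\varepsilon_0>0$, depending only on $n$ and $t$, with the following property. If $X,Y\subset\bR^n$ are compact, $|X|=|Y|>0$, and
\[
|tX+(1-t)Y|\le(1+\varepsilon)|X|\quad\text{for some }\varepsilon\in[0,\varepsilon_0],
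\]
then $|\conv X\setminus X|+|\conv Y\setminus Y|\le C_0\,\varepsilon\,|X|$.
\end{theorem}

The case $\varepsilon=0$ is part of the classical equality theorem \cite{HM53,HO56}. The case $X=Y$ was proved by van Hintum, Spink and Tiba \cite{HST22}.

\begin{definition}
A set $A\subset\bR^n_{\ge0}$ is an \emph{upper set} if $A+\bR^n_{\ge0}\subset A$ and $\bR^n_{\ge0}\setminus A$ is bounded. Its \emph{covolume} is $\covol A\coloneqq|\bR^n_{\ge0}\setminus A|$.
\end{definition}

A line parallel to $(1,\ldots,1)$ meets the boundary of an upper set at most once. So the boundary has measure zero, upper sets are measurable, and taking the closure does not change the covolume. The sum of two upper sets is an upper set.

We pass from upper sets to compact sets by truncation, as is done for coconvex bodies in \cite{KT14,KK14}. Because Theorem \ref{thm:FHT} is linear in $\varepsilon$, the size of the truncation drops out of the estimate.

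\begin{lemma}\label{lem:upper}
Let $A,A'$ be upper sets with covolumes $a^n$ and $b^n$, where $a,b\ge0$.
\begin{enumerate}
\item We have $\covol(A+A')\le(a+b)^n$.
\item Suppose that $a,b>0$, that $\covol(A+A')\ge(1-\delta)(a+b)^n$, and that $s_i\be_i\in A$ for $1\le i\le n$. Then, with $t=a/(a+b)$,
\[
a^n-\frac{s_1\cdots s_n}{n!}\le C_0(n,t)\,\delta\,a^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the closures lies in the closure of the sum, so we may assume that $A$ and $A'$ are closed. Suppose first that $a,b>0$. For $\rho\gg0$ put
\[
\Delta\coloneqq\Big\{u\in\bR^n_{\ge0}\ \Big|\ \sum u_i\le\rho\Big\},\qquad X\coloneqq a^{-1}A\cap\Delta,\qquad Y\coloneqq b^{-1}A'\cap\Delta .
\]
Then $|X|=|Y|=|\Delta|-1$, and $tX+(1-t)Y\subset(a+b)^{-1}(A+A')\cap\Delta$. Hence
\begin{equation}\label{eqn:truncate}
|\Delta|-1\le|tX+(1-t)Y|\le|\Delta|-\frac{\covol(A+A')}{(a+b)^n}.
\end{equation}
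This proves (1) when $a,b>0$. In general, remove an arbitrarily small simplex at the origin from $A$ and $A'$, and pass to the limit.

In the situation of (2), we have $\delta\ge0$ by (1), and the right side of \eqref{eqn:truncate} is at most $|X|+\delta$. For large $\rho$, Theorem \ref{thm:FHT} applies with $\varepsilon=\delta/|X|$ and gives $|\conv X\setminus X|\le C_0\delta$. The numbers $s_i$ are positive because $a>0$. The set $X$ contains the points $(s_i/a)\be_i$ and $\rho\be_i$, so
\[
\conv X\supset\Big\{u\in\Delta\ \Big|\ \sum au_i/s_i\ge1\Big\}.
\]
It follows that $|\conv X\setminus X|\ge1-s_1\cdots s_n/(n!\,a^n)$, which proves (2).
\end{proof}

\section{Bodies adapted to an ideal}\label{sec:body}

Until Proposition \ref{prop:body}, we assume that $R$ is a complete local domain. We fix an $\fm$-primary ideal $\fc=(f_1,\ldots,f_r)$ with all $f_j\neq0$.

\subsection{The generic curve}

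Take indeterminates $T=(T_{ij})$ with $1\le i\le n$ and $1\le j\le r$, and set
\[
S\coloneqq R[T]_{\fm R[T]},\qquad x_i\coloneqq\sum_jT_{ij}f_j,\qquad \fq\coloneqq(x_1,\ldots,x_{n-1})S.
\]
The ring $S$ is an excellent local domain, flat over $R$, with maximal ideal $\fm S$. So $\dim S=n$, and extension to $S$ preserves colengths and multiplicities of $\fm$-primary ideals.

\begin{lemma}\label{lem:curve}
The elements $x_1,\ldots,x_n$ form a system of parameters of $S$, and $\fq$ has a unique minimal prime $\fP$. The ring $S_\fP$ is regular, with regular system of parameters $x_1,\ldots,x_{n-1}$. The domain $B\coloneqq S/\fP$ has dimension one, and $\ell(B/x_nB)=\e(\fc)$.
\end{lemma}

\begin{proof}
The fiber cone $\bigoplus_k\fc^k/\fm\fc^k$ is a standard graded algebra of dimension $n$ over $R/\fm$. Under a purely transcendental extension of the ground field, minimal primes of such an algebra extend to minimal primes. A linear form whose coefficients are the new indeterminates lies in an extended prime only if that prime contains all linear forms. Hence each of $x_1,\ldots,x_n$ in turn lowers the dimension of the fiber cone of $\fc S$ by one. So $(x_1,\ldots,x_n)$ is a reduction of $\fc S$. In particular, it is a parameter ideal of multiplicity $\e(\fc)$.

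Let $\fP$ be a minimal prime of $\fq$. Its height is less than $n$, so $f_j\notin\fP$ for some $j$. In the polynomial ring $R_{f_j}[T]$ we may use $x_1,\ldots,x_{n-1}$ as variables in place of $T_{1j},\ldots,T_{n-1,j}$. They therefore generate a prime ideal that meets $R$ in zero. Thus $\fP\cap R[T]$ is the contraction of $(x_1,\ldots,x_{n-1})K[T]$, where $K=\Frac R$. This proves that $\fP$ is unique, and that $S_\fP=K[T]_{(x_1,\ldots,x_{n-1})}$ is regular with the stated parameters.

Since $\fP$ has height $n-1$, we have $\dim B=1$. The last assertion follows from Theorem \ref{thm:classical}(3).
\end{proof}

Let $L=\Frac B$, and let $\overline B\subset L$ be the normalization of $B$. It is finite over $B$, so it is a semilocal principal ideal domain. For a nonzero $B$-submodule $M\subset\overline B$, define
\[
\deg M\coloneqq\ell_B(\overline B/M\overline B).
\]
Then $\deg(MM')=\deg M+\deg M'$. Since $\overline B/B$ has finite length, Lemma \ref{lem:curve} gives
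\begin{equation}\label{eqn:degxn}
\deg(x_nB)=\ell(B/x_nB)=\e(\fc).
\end{equation}
Let $\ff$ be the conductor of $B\subset\overline B$, and put $\gamma\coloneqq\ell_B(\overline B/\ff)$. From $\ff M\overline B\subset M\subset M\overline B$ we get
\begin{equation}\label{eqn:conductor}
0\le\ell_B(\overline B/M)-\deg M\le\gamma.
\end{equation}

\subsection{Leading coefficients}

The associated graded ring of $S_\fP$ is the polynomial ring $L[Y]=L[Y_1,\ldots,Y_{n-1}]$, where $Y_i$ is the class of $x_i$. Write $\ini(g)\in L[Y]$ for the initial form of $0\ne g\in S$.

\begin{lemma}\label{lem:integral}
If $\ini(g)$ has degree $k$, then $g\in\overline{\fq^k}$ and $\ini(g)\in\overline B[Y]$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, the ideal $\overline{\fq^k}$ is $\fP$-primary by Theorem \ref{thm:classical}(1). It therefore contains $\fq^kS_\fP\cap S$, and in particular $g$. Choose an equation $g^m+a_1g^{m-1}+\cdots+a_m=0$ with $a_i\in\fq^{ik}$. The class of $a_i$ in degree $ik$ lies in $B[Y]$. Reading the equation in degree $mk$, we see that $\ini(g)$ is integral over $B[Y]$. So it belongs to the normal domain $\overline B[Y]$.
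\end{proof}

Order $\bZ^{n-1}_{\ge0}$ by total degree, and break ties lexicographically. This order is compatible with addition, and each element has finitely many predecessors. Let $\nu(g)$ be the least exponent that occurs in $\ini(g)$. Then
\[
S_\alpha\coloneqq\{g\in S\setminus\{0\}\mid\nu(g)\ge\alpha\}\cup\{0\}
\]
is an ideal. Send $g\in S_\alpha$ to the coefficient of $Y^\alpha$ in its class of degree $|\alpha|$. By Lemma \ref{lem:integral}, this is an $S$-linear map $S_\alpha\to\overline B$. Its kernel is $S_{\alpha^+}$, where $\alpha^+$ is the successor of $\alpha$.

For an ideal $I\subset R$, let $I(\alpha)\subset\overline B$ be the image of $IS\cap S_\alpha$. Leading terms are multiplicative, and $x^\beta$ has leading term $Y^\beta$. Consequently
\begin{equation}\label{eqn:inclusions}
B\subset R(\alpha)\subset\overline B,\qquad I(\alpha)\subset I(\alpha+\beta),\qquad I(\alpha)J(\beta)\subset(IJ)(\alpha+\beta).
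\end{equation}
If $I$ is $\fm$-primary, then $I(\alpha)\supset I(0)=IB\ne0$, and we set
\[
D_I(\alpha)\coloneqq\deg I(\alpha)\in\bZ_{\ge0}.
\]

\begin{lemma}\label{lem:D}
Let $I,J$ be $\fm$-primary ideals, and let $k_0$ be as in Theorem \ref{thm:classical}(2).
\begin{enumerate}
\item $D_I$ is non-increasing in each coordinate, and $D_J\le D_I$ if $I\subset J$.
\item $D_{IJ}(\alpha+\beta)\le D_I(\alpha)+D_J(\beta)$ and $D_{I^{[p]}}(p\alpha)\le pD_I(\alpha)$.
\item If $\fm^h\subset I$, then $D_I(\alpha)=0$ for $|\alpha|\ge h$, and
\[
\Big|\,\ell(R/I)-\sum_\alpha D_I(\alpha)\Big|\le\gamma\,(h+k_0)^{n-1}.
\]
\item If $\fc\subset I$, then $D_I(0)\le\e(\fc)$ and $D_I(\be_i)=0$ for $1\le i\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the first inequality in (2) follow from the definition and \eqref{eqn:inclusions}. The module $I^{[p]}(p\alpha)$ contains the $p$-th power of every element of $I(\alpha)$. In the principal ideal domain $\overline B$, these powers generate $(I(\alpha)\overline B)^p$. This gives the second inequality.

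Suppose that $\fm^h\subset I$. If $|\alpha|\ge h$, then $x^\alpha\in IS$, so $1\in I(\alpha)$ and $D_I(\alpha)=0$. If $|\alpha|\ge h+k_0$, then Lemma \ref{lem:integral} gives $S_\alpha\subset\overline{\fq^{h+k_0}}\subset\fq^h\subset IS$. Filtering $S/IS$ by the images of the $S_\alpha$, we obtain
\[
\ell(R/I)=\sum_{|\alpha|<h+k_0}\ell_B\big(R(\alpha)/I(\alpha)\big).
\]
By \eqref{eqn:conductor}, the colength of $I(\alpha)$ in $\overline B$ lies between $D_I(\alpha)$ and $D_I(\alpha)+\gamma$, and that of $R(\alpha)$ lies between $0$ and $\gamma$. So each summand differs from $D_I(\alpha)$ by at most $\gamma$. This proves (3).

If $\fc\subset I$, then all $x_i$ lie in $IS$. Hence $1\in I(\be_i)$ for $i<n$, and $x_nB\subset I(0)$. Now (4) follows from \eqref{eqn:degxn}.
\end{proof}

\subsection{Passing to the limit}

For a $p$-family $I_\bullet$, define step functions on $\bR^{n-1}_{\ge0}$ by
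\[
\varphi_{I_\bullet,q}(u)\coloneqq q^{-1}D_{I_q}(\lfloor qu\rfloor),
\]
where the floor is taken in each coordinate. Since $\lfloor pqu\rfloor\ge p\lfloor qu\rfloor$ coordinatewise, Lemma \ref{lem:D} gives $\varphi_{I_\bullet,pq}\le\varphi_{I_\bullet,q}$. Let $\varphi_{I_\bullet}$ be the pointwise limit. It is non-negative, bounded and non-increasing in each coordinate, and it has bounded support. Since $\lfloor q(u+u')\rfloor\ge\lfloor qu\rfloor+\lfloor qu'\rfloor$, the same lemma gives
\begin{equation}\label{eqn:subadditive}
\varphi_{I_\bullet J_\bullet}(u+u')\le\varphi_{I_\bullet}(u)+\varphi_{J_\bullet}(u').
\end{equation}

\begin{lemma}\label{lem:integralformula}
For every $p$-family on the complete local domain $R$,
\[
\lim_{q\to\infty}\frac{\ell(R/I_q)}{q^n}=\int\varphi_{I_\bullet}=\vol(I_\bullet).
\]
\end{lemma}

\begin{proof}
We have $\int\varphi_{I_\bullet,q}=q^{-n}\sum_\alpha D_{I_q}(\alpha)$. By \eqref{eqn:linear} and Lemma \ref{lem:D}(3), this differs from $\ell(R/I_q)/q^n$ by $O(1/q)$. The first equality follows by monotone convergence.

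Applied to the Frobenius powers of a single ideal $I$, the first equality shows that $\ehk(I)\le\sum_\alpha D_I(\alpha)$. Taking $I=I_q$ and using $I_q^{[q']}\subset I_{qq'}$, we get
\[
\int\varphi_{I_\bullet}\le\frac{\ehk(I_q)}{q^n}\le\int\varphi_{I_\bullet,q}.
\]
Letting $q\to\infty$ proves the second equality.
\end{proof}

\begin{proposition}\label{prop:body}
Let $R$ be any Noetherian local ring of characteristic $p$ and dimension $n\ge2$, and fix an $\fm$-primary ideal $\fc$. One can assign to every $p$-family $I_\bullet$ an upper set $A(I_\bullet)\subset\bR^n_{\ge0}$ so that
\begin{enumerate}
\item $\covol A(I_\bullet)=\vol(I_\bullet)$,
\item $A(I_\bullet)+A(J_\bullet)\subset A(I_\bullet J_\bullet)$, and
\item if $\fc\subset I_q$, then $A(I_\bullet)$ contains $\be_1/q,\ldots,\be_{n-1}/q$ and $\e(\fc)\be_n/q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Carry out the construction above on each component $R_i$, with the ideal $\fc R_i$. Put
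\[
A(I_\bullet)\coloneqq\Big\{(u,s)\in\bR^{n-1}_{\ge0}\times\bR_{\ge0}\ \Big|\ s\ge\sum_im_i\,\varphi_{I_\bullet R_i}(u)\Big\}.
\]
This is an upper set. Property (1) follows from Lemma \ref{lem:integralformula} and \eqref{eqn:additive}, and (2) follows from \eqref{eqn:subadditive}. If $\fc\subset I_q$, then Lemma \ref{lem:D}(4) gives $\varphi_{I_\bullet R_i}(\be_j/q)=0$ for $j<n$, and $\varphi_{I_\bullet R_i}(0)\le\e(\fc R_i)/q$. Together with \eqref{eqn:additive}, this proves (3).
\end{proof}

\section{The lattice of $p$-families}\label{sec:lattice}

We return to an arbitrary $R$.

\subsection{Sums, intersections and products}

The first lemma is known from \cite{HJ18,Das23}. We include the short deduction from Lemma \ref{lem:integralformula}.

\begin{lemma}\label{lem:colength}
If all $m_i$ equal $1$, then $\vol(I_\bullet)=\lim\ell(R/I_q)/q^n$.
\end{lemma}

\begin{proof}
We may assume that $R$ is complete. The modules $R$ and $\bigoplus_iR_i$ become isomorphic after inverting the elements outside $\bigcup_i\fp_i$. So there are maps between them in both directions whose cokernels have dimension less than $n$. For such a cokernel $N$, we have $\ell(N/I_qN)=O(q^{n-1})$ by \eqref{eqn:linear}. Hence $\ell(R/I_q)=\sum_i\ell(R_i/I_qR_i)+O(q^{n-1})$, and we apply Lemma \ref{lem:integralformula}.
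\end{proof}

\begin{lemma}\label{lem:modular}
For all $p$-families,
\[
\vol(I_\bullet\cap J_\bullet)+\vol(I_\bullet+J_\bullet)=\vol(I_\bullet)+\vol(J_\bullet).
\]
In particular, $d_1(I_\bullet,J_\bullet)=\vol(I_\bullet\cap J_\bullet)-\vol(I_\bullet+J_\bullet)$.
\end{lemma}

\begin{proof}
Colength satisfies this identity. So the lemma holds for complete reduced rings, by Lemma \ref{lem:colength}.

In general we may assume that $R$ is complete. Let $R'=R_{\mathrm{red}}$ and $K_q=I_qR'\cap J_qR'$. The identity on $R'$ says that the numbers
\[
\vol(K_\bullet R_i)+\vol\big((I_\bullet+J_\bullet)R_i\big)-\vol(I_\bullet R_i)-\vol(J_\bullet R_i)
\]
add up to zero. Each is non-negative, by the identity on $R_i$ and the inclusion $K_qR_i\subset I_qR_i\cap J_qR_i$. So each is zero.

Choose $q'$ such that $f^{q'}=0$ for all nilpotent $f\in R$. Then
\[
K_q^{[q']}\subset(I_{qq'}\cap J_{qq'})R'\subset K_{qq'}.
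\]
Hence $\vol(K_\bullet R_i)=\vol((I_\bullet\cap J_\bullet)R_i)$, and we conclude by \eqref{eqn:additive}.
\end{proof}

\begin{lemma}\label{lem:null}
If $d_1(I_\bullet,I'_\bullet)=0$, then $\vol(I_\bullet)=\vol(I'_\bullet)$, and $\vol(I_\bullet J_\bullet)=\vol(I'_\bullet J_\bullet)$ for every $p$-family $J_\bullet$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:modular}, both families have the same volume as their sum. So we may assume that $I_q\subset I'_q$ for all $q$. The volumes then agree on every component, and we may assume that $R$ is a complete domain. Now $\ell(I'_q/I_q)=o(q^n)$.

Fix $q_0$, and suppose that $J_{q_0}$ has $s$ generators. For $q\ge q_0$, the ideal $H_q\coloneqq J_{q_0}^{[q/q_0]}\subset J_q$ has $s$ generators too. Therefore
\[
\ell(R/I_qJ_q)\le\ell(R/I'_qH_q)+s\,\ell(I'_q/I_q)\le\ell\big(R/(I'_{q_0}J_{q_0})^{[q/q_0]}\big)+o(q^n).
\]
This gives $\vol(I_\bullet J_\bullet)\le\ehk(I'_{q_0}J_{q_0})/q_0^n$. Letting $q_0\to\infty$, we get $\vol(I_\bullet J_\bullet)\le\vol(I'_\bullet J_\bullet)$. The opposite inequality follows from $I_q\subset I'_q$.
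\end{proof}

\subsection{Filtrations}

The multiplicity of a filtration is $\e(\fa_\bullet)\coloneqq\inf_{\lambda>0}\e(\fa_\lambda)/\lambda^n$.

\begin{lemma}\label{lem:filtration}
Let $\fa_\bullet$ be a filtration.
\begin{enumerate}
\item For every $c>0$, we have $\vol(\fa_{c\bullet})=c^n\e(\fa_\bullet)/n!$.
\item If $\fa_\bullet$ is generated by a $p$-family $I_\bullet$, then $\e(\fa_\bullet)=\e(I_\bullet)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inequality $\ge$ follows from \eqref{eqn:lower}. For any $\lambda>0$ we have $\fa_\lambda^{\lceil cq/\lambda\rceil}\subset\fa_{cq}$. Computing colengths on each component and using \eqref{eqn:additive}, we get $\vol(\fa_{c\bullet})\le(c/\lambda)^n\e(\fa_\lambda)/n!$. Now take the infimum over $\lambda$.

(2) The inequality $\le$ holds because $I_q\subset\fa_q$. Fix $\lambda$. As $R$ is Noetherian, finitely many terms of \eqref{eqn:generated} already sum to $\fa_\lambda$. Let $q$ be at least as large as every $q_j$ in these terms. Then
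\[
I_{q_j}^{[q]}=\big(I_{q_j}^{[q/q_j]}\big)^{[q_j]}\subset I_q^{\,q_j},
\]
and so $\fa_\lambda^{[q]}\subset I_q^{\lceil\lambda\rceil}$. Hence $q^n\e(\fa_\lambda)\ge\lambda^n\e(I_q)\ge\lambda^nq^n\e(I_\bullet)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

The inequality \eqref{eqn:BM} follows, for every $R$ and all $p$-families, from Proposition \ref{prop:body} with any choice of $\fc$ and Lemma \ref{lem:upper}(1). Indeed,
\begin{equation}\label{eqn:chain}
\vol(I_\bullet J_\bullet)\le\covol\big(A(I_\bullet)+A(J_\bullet)\big)\le\big(\vol(I_\bullet)^{1/n}+\vol(J_\bullet)^{1/n}\big)^n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
(1) Since $I_q\subset\fa_q$, Lemma \ref{lem:filtration} gives
\[
d_1(I_\bullet,\fa_\bullet)=\vol(I_\bullet)-\vol(\fa_\bullet)=\vol(I_\bullet)-\e(I_\bullet)/n!.
\]
Fix $q$ and apply Proposition \ref{prop:body} with $\fc=I_q$. The sets $A(I_\bullet)$ and $A(J_\bullet)$ have covolumes $a^n$ and $b^n$. By \eqref{eqn:chain}, their sum has covolume at least $(1-\delta)(a+b)^n$. Lemma \ref{lem:upper}(2), with $s_1=\cdots=s_{n-1}=1/q$ and $s_n=\e(I_q)/q$, gives
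\[
a^n-\frac{\e(I_q)}{n!\,q^n}\le C_0\,\delta\,a^n.
\]
The sets depend on $q$, but $a$, $\delta$ and $C_0=C_0(n,t)$ do not. Letting $q\to\infty$ proves (1).

(2) We compare two nearly extremal partners of $I_\bullet$ through their sum and their intersection. This is the algebraic form of a standard submodularity argument for sumsets.

Write $\vol(\fa_\bullet)=(1-\eta)a^n$, so that $0\le\eta\le C_0\delta$. Put $K_\bullet\coloneqq\fa_{c\bullet}$. Since $I_qK_q\subset\fa_{(1+c)q}$, Lemma \ref{lem:filtration}(1) gives
\[
\vol(K_\bullet)=(1-\eta)b^n,\qquad\vol(I_\bullet K_\bullet)\ge(1-\eta)(a+b)^n.
\]
We have $I_q(J_q+K_q)=I_qJ_q+I_qK_q$ and $I_q(J_q\cap K_q)\subset I_qJ_q\cap I_qK_q$. By Lemma \ref{lem:modular},
\begin{equation}\label{eqn:super}
\begin{aligned}
\vol\big(I_\bullet(J_\bullet+K_\bullet)\big)+\vol\big(I_\bullet(J_\bullet\cap K_\bullet)\big)
&\ge\vol(I_\bullet J_\bullet)+\vol(I_\bullet K_\bullet)\\
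&\ge(2-\delta-\eta)(a+b)^n.
\end{aligned}
\end{equation}

Define $z\in[0,1]$ by $\vol(J_\bullet+K_\bullet)=(1-z)b^n$. Lemma \ref{lem:modular} then gives
\[
\vol(J_\bullet\cap K_\bullet)=(1+z-\eta)b^n\le(1+z)b^n,\qquad d_1(J_\bullet,K_\bullet)\le2zb^n.
\]
Let $F(s)\coloneqq\big(t+(1-t)s^{1/n}\big)^n$. Applying \eqref{eqn:BM} to both terms on the left of \eqref{eqn:super}, we find
\[
F(1-z)+F(1+z)\ge2-\delta-\eta.
\]
On the other hand, $F(1)=1$, and for $0<s\le2$ we have
\[
-F''(s)=\frac{n-1}{n}\,t(1-t)\,s^{-1-1/n}\big(ts^{-1/n}+1-t\big)^{n-2}\ge\frac{t(1-t)}{8}.
\]
So $F(1-z)+F(1+z)\le2-t(1-t)z^2/8$. Combining the two estimates gives
\[
z^2\le\frac{8(\delta+\eta)}{t(1-t)}\le\frac{8(1+C_0)}{t(1-t)}\,\delta,
\]
which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
The inequality is \eqref{eqn:chain}. If equality holds, then Theorem \ref{thm:stability} with $\delta=0$ gives (2), with $r=1$ and $s=b/a$. In this case its proof uses Theorem \ref{thm:FHT} only for $\varepsilon=0$.

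Conversely, assume (2), and put $V=\e(\fa_\bullet)/n!$. By Lemmas \ref{lem:null} and \ref{lem:filtration}, we have $\vol(I_\bullet)=r^nV$ and $\vol(J_\bullet)=s^nV$, and
\[
\vol(I_\bullet J_\bullet)=\vol(\fa_{r\bullet}\fa_{s\bullet})\ge\vol(\fa_{(r+s)\bullet})=(r+s)^nV.
\]
This is the reverse of \eqref{eqn:BM}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:valuative}]
For a filtration, put $v(\fa_\bullet)=\inf_\lambda v(\fa_\lambda)/\lambda$. We use the following result of \cite[Section 3]{BLQ24}; see also \cite[Theorem 1.1]{Qi24}. On an analytically irreducible local domain, two filtrations of positive multiplicity are at $d_1$-distance zero if and only if every divisorial valuation centered at $\fm$ takes the same value on them.

Let $\fa_\bullet$ and $\fb_\bullet$ be the filtrations generated by $I_\bullet$ and $J_\bullet$. By \eqref{eqn:generated}, $v(\fa_\bullet)=v(I_\bullet)$ and $v(\fb_\bullet)=v(J_\bullet)$. By Lemma \ref{lem:filtration}, condition (1) means that $d_1(I_\bullet,\fa_\bullet)=d_1(J_\bullet,\fb_\bullet)=0$. Given (1), both filtrations have positive multiplicity, and condition (2) means that $d_1(\fb_\bullet,\fa_{c\bullet})=0$.

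If (1) and (2) hold, then Lemma \ref{lem:null} lets us replace $I_\bullet$ by $\fa_\bullet$, and $J_\bullet$ first by $\fb_\bullet$ and then by $\fa_{c\bullet}$. So equality holds by Theorem \ref{thm:equality}.

Suppose that equality holds. Theorem \ref{thm:stability}(1), applied in both orders, gives (1). With $c=b/a$, we then have $\vol(\fb_\bullet)=\vol(\fa_{c\bullet})=b^n$. Theorem \ref{thm:stability}(2) gives
\[
\vol(\fb_\bullet\cap\fa_{c\bullet})\le\vol(J_\bullet\cap\fa_{c\bullet})=b^n.
\]
Hence $d_1(\fb_\bullet,\fa_{c\bullet})=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HK}]
The estimate is Theorem \ref{thm:stability}(1) for the families $(I^{[q]})_q$ and $(J^{[q]})_q$. To see that $\delta>0$, it remains to know that $\ehk(I)>\e(I)/n!$. This is a theorem of Hanes \cite{Han03}, whose argument we recall. If $I$ has $s$ generators, then
\[
\ell(R/I^{[q]})\ge\ell\big(R/(I^{[q]}+I^{q+k})\big)\ge\ell(R/I^{q+k})-s\,\ell(R/I^k).
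\]
Taking $k=\lfloor\varepsilon q\rfloor$ gives $\ehk(I)\ge\big((1+\varepsilon)^n-s\varepsilon^n\big)\e(I)/n!$. Since $n\ge2$, the factor exceeds $1$ for small $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
The second estimate follows from the first, because $\e(I)=\e(\overline I)\le n!\,\ell(R/\overline I)$ by Lech's inequality. In characteristic $p$, Frobenius is flat on $R$, so $\ehk$ is the colength and Corollary \ref{cor:HK} applies.

In characteristic zero we may assume that $R=k[\![z_1,\ldots,z_n]\!]$. Choose a reduction $Q\subset I$ with $n$ generators, so that $\ell(R/Q)=\e(I)$. By Nakayama's lemma, $Q$, $I$ and $J$ can be generated by polynomials. We include the generators of $Q$ among those of $I$, and generate $IJ$ by products. Fix $N$ with $\fm^N\subset Q\cap IJ$.

Let $\Lambda\subset k$ be a finitely generated $\bZ$-algebra containing all the coefficients. For $H\in\{Q,I,J,IJ\}$, the chosen generators define an ideal $H_\Lambda\subset\Lambda[z]$. After inverting one element of $\Lambda$, the modules
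\[
\Lambda[z]/\big(H_\Lambda+(z)^N\big)\qquad\text{and}\qquad\Lambda[z]/\big(H_\Lambda+(z)^{N+1}\big)
\]
are free, and both have rank $\ell(R/H)$.

Let $\kappa$ be the residue field at a maximal ideal of $\Lambda$. It is a finite field. By Nakayama's lemma, the induced ideal $H_\kappa\subset\kappa[\![z]\!]$ contains $(z)^N$ and has the same colength as $H$. So the pair $I_\kappa,J_\kappa$ has the same $t$ and $\delta$ as $I,J$. Moreover, $\e(I_\kappa)\le\e(Q_\kappa)=\ell(R/Q)=\e(I)$. The estimate for $I_\kappa$ therefore implies the estimate for $I$.
\end{proof}

\section{Discussions}\label{sec:discussion}

\subsection{Examples}\label{ssec:examples}

The first two examples show that the exponents in Theorem \ref{thm:stability} are optimal. The third explains the restriction on the dimension.

\begin{example}
Let $R$ be regular, and let $I_q=J_q=(\fm^k)^{[q]}$. Then $t=1/2$, $\e(I_\bullet)=k^n$, and
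\[
\vol(I_\bullet)=\binom{k+n-1}{n},\qquad\vol(I_\bullet J_\bullet)=\binom{2k+n-1}{n}.
\]
As $k\to\infty$, we get
\[
\delta=\frac{n(n-1)}{4k}+O(k^{-2}),\qquad
\frac{d_1(I_\bullet,\fa_\bullet)}{\vol(I_\bullet)}=\frac{n(n-1)}{2k}+O(k^{-2}).
\]
So the linear bound in Theorem \ref{thm:stability}(1) has the right order. We also see that there is no uniform gap in the strict inequality of Corollary \ref{cor:HK}.
\end{example}

\begin{example}
Let $R=\mathbb{F}_p[\![x,y]\!]$. For $|\varepsilon|<1/3$, consider the convex upper set
\[
P_\varepsilon\coloneqq\{(u,w)\in\bR^2_{\ge0}\mid2u+w\ge3+3\varepsilon,\ u+2w\ge3-3\varepsilon\}.
\]
Its vertices are $(0,3+3\varepsilon)$, $(1+3\varepsilon,1-3\varepsilon)$ and $(3-3\varepsilon,0)$, so its covolume is $3+9\varepsilon^2$. Fix $\varepsilon>0$, and let $I_q$ and $J_q$ be generated by the monomials with exponents in $qP_\varepsilon$ and $qP_{-\varepsilon}$. Then $c=1$, and $\fa_q=I_q$ by convexity. Since $P_\varepsilon+P_{-\varepsilon}\subset2P_0$ and $P_\varepsilon\cap P_{-\varepsilon}=(1+\varepsilon)P_0$, we find
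\[
\delta\le3\varepsilon^2,\qquad d_1(J_\bullet,\fa_\bullet)=12\varepsilon(1-\varepsilon).
\]
So the square root in Theorem \ref{thm:stability}(2) cannot be replaced by a higher power of $\delta$.
\end{example}

\begin{example}
Theorem \ref{thm:equality} fails in dimension one. Let $R=\mathbb{F}_p[\![x,y]\!]/(xy)$, $I_q=(x^q,y^{2q})$ and $J_q=(x^{2q},y^q)$. The families $I_\bullet$, $J_\bullet$ and $I_\bullet J_\bullet$ have volumes $3$, $3$ and $6$, so equality holds in \eqref{eqn:BM}. But the volumes on the two components are $(1,2)$ for $I_\bullet$ and $(2,1)$ for $J_\bullet$. For two rescalings of one filtration, these pairs would be proportional.
\end{example}

\subsection{Questions}

Our constant comes from Theorem \ref{thm:FHT}, which is a statement about arbitrary sets. The algebraic problem may admit a much better one.

\begin{question}
What is the optimal constant in Theorem \ref{thm:stability}(1), for instance when $I_\bullet=J_\bullet$?
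\end{question}

The proof of Corollary \ref{cor:regular} needs a field, although its statement does not.

\begin{question}
Does Corollary \ref{cor:regular} hold for regular local rings of mixed characteristic?
\end{question}

\end{document}
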